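# A short proof of the Sukochev–Zanin orbit theorem, without the Fatou hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sukochev and Zanin characterized the elements of a fully symmetric function space whose doubly stochastic or substochastic orbit is the norm-closed convex hull of its extreme points. We give a short elementary proof, on both $(0,1)$ and $(0,\infty)$. Sufficiency follows from one explicit construction, which also gives a two-sided distance estimate. Our proof of necessity does not use the Fatou norm assumed in the original theorem.

## 1. The theorem

Let $I$ be $(0,1)$ or $(0,\infty)$, with Lebesgue measure $m$. Functions on $(0,1)$ are extended by zero, and null sets are ignored. "Decreasing" means non-increasing. We write $f^*$ for the right-continuous decreasing rearrangement of $|f|$, and $y\prec\prec x$ if $\int_0^ty^*\le\int_0^tx^*$ for all $t>0$.

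Throughout, $E\ne\{0\}$ is a *fully symmetric* Banach space on $I$. That is, $E\subset L_1+L_\infty$, and $y\prec\prec x\in E$ implies $y\in E$ and $\|y\|\le\|x\|$. For $0\le x\in E$ put
$$\Omega_+(x)=\{y\ge0:\ y\prec\prec x\},\qquad \Omega'(x)=\Big\{y\in\Omega_+(x):\ \int y=\int x\Big\}\quad(x\in L_1).$$
These are the classical descriptions of the orbits of $x$ under substochastic and, on $(0,1)$, doubly stochastic operators.

Let $c=\lim_{t\to\infty}x^*(t)$ and
$$R(x)=\{w\ge0:\ w^*=x^*,\ w\text{ takes no values in }(0,c)\}.$$
The last condition is void when $c=0$, in particular when $x\in L_1$.

Put $J=(0,1)$ if $E\subset L_1$, which always holds when $I=(0,1)$. Put $J=(0,\infty)$ otherwise. Define
$$D_nf(t)=\tfrac1nf^*(t/n),\qquad p_n(f)=\|\chi_JD_nf\|,\qquad \Phi(f)=\lim_{n\to\infty}p_n(f).$$
In the notation of [SZ], $\Phi=\varphi_{fin}$ if $I=(0,\infty)$ and $E\subset L_1$, and $\Phi=\varphi$ in the other cases.

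**Theorem.** *Let $0\le x\in E$. Put $K(x)=\Omega'(x)$ if $E\subset L_1$, and $K(x)=\Omega_+(x)$ otherwise.*

**(A)** *We have*
$$\Phi(x)\le\sup_{y\in K(x)}\operatorname{dist}\big(y,\operatorname{conv}R(x)\big)\le3\Phi(x).$$
*If $E\subset L_1$, the constant $3$ can be replaced by $2$.*

**(B)** *If $E\subset L_1$, then $\Omega'(x)=\overline{\operatorname{conv}}\operatorname{ext}\Omega'(x)$ if and only if $\Phi(x)=0$.*

**(C)** *$\Omega_+(x)=\overline{\operatorname{conv}}\operatorname{ext}\Omega_+(x)$ if and only if $\Phi(x)=0$.*

### Previous results

Ryff [R1, R2] treated $L_1(0,1)$. Braverman and Mekler [BM] treated the signed orbit $\{y:y\prec\prec x\}$ on $(0,1)$, assuming that $p_n\to0$ uniformly on the unit ball.

Sukochev and Zanin [SZ, Theorems 22–27] proved (B) and the "if" part of (C). They proved the "only if" part of (C) for *Fatou norms*, meaning that $0\le f_k\uparrow f\in E$ implies $\|f_k\|\to\|f\|$. They also showed that $\Phi(x)=0$ implies $K(x)=\overline{\operatorname{conv}}R(x)$. The theorem above contains all six of these theorems. (We use the numbering of the arXiv version.)

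Their sufficiency proof passes through four intermediate results:

- approximation of partial averages of $x$;
- the Braverman–Mekler decomposition into pairs of intervals;
- transitivity of the relation $y\in\overline{\operatorname{conv}}R(x)$;
- on the half-line, solidity of this hull.

Their necessity proof uses three dilation functionals, their midpoint additivity, and a decomposition that requires the Fatou norm.

Kalton, Sukochev and Zanin [KSZ] extended the criterion to the signed orbit, which we do not consider. They quote sufficiency from [SZ]. Their necessity proof uses the Fatou norm, uniform majorization [KS], and a family of concave envelopes. Zanin's thesis [Z] treats quasi-Banach spaces. I know it only through its abstract, so the comparisons here are with [SZ] and [KSZ].

### What is new

The main contribution is the proof. Given $y$ in the orbit, we write down rearrangements of $x$ whose mean is close to $y$, and this replaces the chain of four results above. Necessity uses a single seminorm and no Fatou hypothesis. The removal of that hypothesis and the estimate (A) are not in [SZ] or [KSZ]. We assume only textbook facts, and we also prove what we need about extreme points.

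Several ideas have earlier sources.

- The window in Lemma 2 is the "shadow of an atom" of Beiglböck and Juillet [BJ].
- Cyclic shifts were used in [BM] and [SZ] to approximate partial averages of $x$ itself.
- Mao and Wang [MW] related means of identically distributed random variables to the convex order.
- Lemma 1 and the idea of splitting $x$ into blocks have counterparts in [SZ, §3].
- The statement of Lemma 4 is known; see [R2] and [SZ, Appendix].

## 2. Preliminaries

We use the standard formula [BS, Chapter 2]
$$\int_0^tf^*=\sup\Big\{\int_B|f|:\ m(B)\le t\Big\}.\tag{1}$$
We also use the standard fact that replacing $f$ by its means on countably many disjoint sets of finite measure gives a function $\prec\prec f$. In particular,
$$\|\chi_{(0,t)}\|\cdot\frac1t\int_0^tf^*\le\|f\|\qquad\text{for bounded intervals }(0,t)\subset I.\tag{2}$$
So convergence in $E$ implies $L_1$-convergence on sets of finite measure. By (1), $\Omega_+(x)$ is therefore closed and convex. If $E\subset L_1$, the inclusion is continuous by the closed graph theorem, so $\Omega'(x)$ is closed and convex too.

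Put $\kappa=\|\chi_{(0,1)}\|$. If $\|h\|_1\le\varepsilon$ and $\|h\|_\infty\le\varepsilon$, then $h\prec\prec\varepsilon\chi_{(0,1)}$. Hence
$$\|h\|\le\kappa\max(\|h\|_1,\|h\|_\infty).\tag{3}$$

For measurable $A\subset I$, the map $\gamma_A(t)=m(A\cap(0,t))$ carries Lebesgue measure on $A$ to Lebesgue measure on $(0,m(A))$.

**Lemma 1.**

(a) *$\Phi$ is a seminorm, it is monotone for $\prec\prec$, and $\Phi\le\|\cdot\|$.*

(b) *$\Phi$ vanishes on bounded functions with support of finite measure. If $E\subset L_1$, it vanishes on all bounded functions in $E$.*

(c) *If $0\le w_i\in E$, $f\prec\prec w_i$ and $\alpha_i\ge0$ for $1\le i\le N$, then $\Phi(\sum\alpha_iw_i)\ge(\sum\alpha_i)\Phi(f)$.*

*Proof.* (a) The function $\chi_JD_nf$ is decreasing, and
$$\int_0^t\chi_JD_nf=\int_0^{\min(t,m(J))/n}f^*.\tag{4}$$
The right side decreases with $n$, is monotone for $\prec\prec$, and is subadditive in $f$ by (1). By full symmetry, the $p_n$ form a decreasing sequence of monotone seminorms bounded by $\|\cdot\|$.

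(b) If $E\subset L_1$, then $p_n(f)\le\kappa\|f\|_\infty/n$. Otherwise take $h\in E\setminus L_1$. By (2),
$$p_n(\chi_{(0,1)})=\frac{\|\chi_{(0,n)}\|}{n}\le\frac{\|h\|}{\int_0^nh^*}\to0.$$
The claim now follows from (a).

(c) Let $z=\sum\alpha_iw_i$ and $\theta=\sum\alpha_i$. For any sets $B_i$ of measure at most $t$,
$$\sum_i\alpha_i\int_{B_i}w_i\le\int_{\bigcup B_i}z\le\int_0^{Nt}z^*.$$
Taking suprema gives $\theta\int_0^tf^*\le\int_0^{Nt}z^*$. By (4), $\theta p_{Nn}(f)\le p_n(z)$. Let $n\to\infty$. ∎

The theorem depends only on $x^*$. In Sections 3–5 we therefore assume $x=x^*$, so that $x\ge c$. We write $x_\beta=x\chi_{(0,\beta)}$ for $0\le\beta\le\infty$.

## 3. The construction: proof of (A)

We cut the support of $y$ into cells on which $y$ is nearly constant. Each cell receives its own piece of $x$, with the same mean as $y$. We then rotate each piece inside its cell.

**Lemma 2 (windows).** *Let $y\in\Omega_+(x)$. Let $A_1,A_2,\dots$ be finitely or countably many disjoint sets of finite positive measure, on each of which the mean of $y$ exceeds $c$. Then there are disjoint sets $W_k\subset(0,\infty)$ with*
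$$m(W_k)=m(A_k),\qquad\int_{W_k}x=\int_{A_k}y.$$

*Proof.* Let $a=m(A_1)$. The continuous function $s\mapsto\int_s^{s+a}x$ is at least $\int_{A_1}y$ at $s=0$, and tends to $ca<\int_{A_1}y$ as $s\to\infty$. So some interval $W_1=[s,s+a)$ works for $A_1$.

Delete $W_1$ and close the gap: put $\tilde x(t)=x(t)$ for $t<s$ and $\tilde x(t)=x(t+a)$ for $t\ge s$. This function decreases to $c$. We claim that $y\chi_{I\setminus A_1}\prec\prec\tilde x$.

Let $B\subset I\setminus A_1$ with $m(B)\le t$. If $t\le s$, then $\int_By\le\int_0^tx=\int_0^t\tilde x$. If $t>s$, then
$$\int_By=\int_{B\cup A_1}y-\int_{W_1}x\le\int_0^{t+a}x-\int_s^{s+a}x=\int_0^t\tilde x.$$
This proves the claim. Now repeat with $\tilde x$, $y\chi_{I\setminus A_1}$ and $A_2$, and so on. Each window, taken back to the original coordinates, is disjoint from the earlier ones. ∎

**Lemma 3 (rotation).** *Let $0<m(A)<\infty$. Let $f\ge0$ be decreasing and integrable on $(0,1)$, and extend it with period $1$. On $A$ define*
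$$w_j=f\Big(\frac{\gamma_A}{m(A)}+\frac jn\Big)\quad(0\le j<n),\qquad S=\frac1n\sum_jw_j,\qquad g=\frac1n\max_jw_j.$$
*The means of $S$ and $g$ over $A$ are $\bar S=\int_0^1f$ and $\bar g=\int_0^{1/n}f$, and*
$$-\bar g\le S-\bar S\le g.$$

*Proof.* For $t\in A$, let $v\in(0,1/n)$ be the residue of $\gamma_A(t)/m(A)$ modulo $1/n$. It is uniformly distributed, and
$$S(t)=\frac1n\sum_{i=0}^{n-1}f\Big(v+\frac in\Big),\qquad g(t)=\frac1nf(v).$$
This gives the two means. If $t'\in A$ has residue $v'$, then $f(v+\frac in)\le f(v'+\frac{i-1}n)$ for $1\le i<n$. Summing over $i$ gives
$$S(t)-g(t)\le S(t').$$
Averaging over $t'$ gives the upper bound, and averaging over $t$ gives the lower bound. ∎

### The upper bound in (A)

Let $y\in K(x)$ and $\varepsilon>0$. Enumerate as $A_k$ the non-null sets among
$$\{t\in I\cap[i,i+1):\ l<2^{i+1}y(t)/\varepsilon\le l+1\},\qquad i,l=0,1,2,\dots$$
These cells partition $\{y>0\}$. Let $P$ replace a function by its mean on each cell, and by zero elsewhere. Then $|y-Py|\le2^{-i-1}\varepsilon$ on $[i,i+1)$, so $\|y-Py\|\le\kappa\varepsilon$ by (3).

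Let $\mu_k>0$ be the mean of $y$ on $A_k$. Apply Lemma 2 to the cells with $\mu_k>c$, and let $W$ be the union of their windows. For $0<u<1$ put
$$f_k(u)=\begin{cases}(x\chi_{W_k})^*\big(m(A_k)u\big),&\mu_k>c,\\ c\,\chi_{(0,\mu_k/c)}(u),&\mu_k\le c.\end{cases}$$
The second case occurs only if $c>0$. In both cases $\int_0^1f_k=\mu_k$.

Fix $n$. Define $w_j$, $S$ and $g$ on each $A_k$ by Lemma 3 with $f=f_k$, and set them equal to zero elsewhere. Then $w_j$ takes no values in $(0,c)$, and
$$m(w_j>\lambda)=m(W\cap\{x>\lambda\})\qquad(\lambda\ge c).\tag{5}$$
Since $m(x>\lambda)=\infty$ for $0\le\lambda<c$, it follows that $w_j^*\le x$. By the union bound,
$$m(g>\lambda)\le n\,m(x>n\lambda)=m(D_nx>\lambda),$$
so $g^*\le D_nx$. Lemma 3 gives $|S-Py|\le g+Pg$. Therefore
$$\|y-S\|\le\kappa\varepsilon+2\|g\|.\tag{6}$$

**Case $E\subset L_1$.** Here $\int w_j=\int y=\int x<\infty$ and $w_j^*\le x$, so $w_j\in R(x)$.

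If $I=(0,1)$, then $\|g\|\le p_n(x)$. If $I=(0,\infty)$, applying (3) to $g^*\chi_{[1,\infty)}$ gives $\|g\|\le p_n(x)+\kappa\|g\|_1$. The cells and the $f_k$ do not depend on $n$, so by dominated convergence
$$\|g\|_1=\sum_km(A_k)\int_0^{1/n}f_k\longrightarrow0\qquad(n\to\infty).$$
Let $n\to\infty$ and then $\varepsilon\to0$ in (6). This gives $\operatorname{dist}(y,\operatorname{conv}R(x))\le2\Phi(x)$.

**Case $E\not\subset L_1$.** Here $\|g\|\le p_n(x)$, but we must find room for the unused part of $x$.

Suppose first that $\{y=0\}$ has infinite measure. Split it into sets $Z_0,\dots,Z_{n-1}$ of infinite measure. Let $r=c$ on $W$ and $r=x$ off $W$. Put $r_j=r\circ\gamma_{Z_j}$ on $Z_j$, and $r_j=0$ elsewhere.

Then $m(w_j+r_j>\lambda)=m(x>\lambda)$ for every $\lambda\ge0$. For $\lambda\ge c$ this follows from (5), and for $\lambda<c$ both sides are infinite. Also $w_j+r_j$ takes no values in $(0,c)$. Hence $w_j+r_j\in R(x)$.

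The $r_j$ have disjoint supports and $r\le x$, so $(\frac1n\sum r_j)^*\le D_nx$. With (6), this gives
$$\Big\|y-\frac1n\sum_j(w_j+r_j)\Big\|\le\kappa\varepsilon+3p_n(x).$$
Thus $\operatorname{dist}(y,\operatorname{conv}R(x))\le3\Phi(x)$.

For general $y$, split $I$ into $N$ sets $B_i$ of infinite measure. Then $(1-1/N)y$ is the mean of the functions $y\chi_{I\setminus B_i}$, to which the bound just proved applies. The distance to a convex set is convex and continuous, so letting $N\to\infty$ gives the bound for $y$.

### The lower bound in (A)

There is $y\in K(x)$ with $\Phi(y)=0$. If $E\not\subset L_1$, take $y=0$. If $E\subset L_1$, replace $x$ on $(0,1)$ by its mean there and use Lemma 1(b). For every $z\in\operatorname{conv}R(x)$, Lemma 1 gives
$$\|z-y\|\ge\Phi(z-y)=\Phi(z)\ge\Phi(x).$$
This completes the proof of (A). ∎

## 4. Extreme points and proof of (B)

**Lemma 4.** *For $0\le\beta\le\infty$, every element of $R(x_\beta)$ is an extreme point of $\Omega_+(x)$. Conversely, every extreme point $w$ of $\Omega_+(x)$ satisfies $w^*=x_\beta$ for some $\beta$.*

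*Proof.* For $f\ge0$ and $\lambda\ge0$ let $F_f(\lambda)=\int(f-\lambda)_+$. Since $F_f=F_{f^*}$,
$$F_f(\lambda)=\sup_{t>0}\Big(\int_0^tf^*-t\lambda\Big),\qquad\int_0^tf^*=\min_{\lambda\ge0}\big(t\lambda+F_f(\lambda)\big),\tag{7}$$
and the minimum is attained at $\lambda=f^*(t)$. So $f\prec\prec x$ if and only if $F_f\le F_x$.

Let $w\in R(x)$ and $w=(u+v)/2$ with $u,v\in\Omega_+(x)$. For $\lambda>c$, convexity gives
$$F_x(\lambda)=F_w(\lambda)\le\tfrac12\big(F_u(\lambda)+F_v(\lambda)\big)\le F_x(\lambda)<\infty.$$
Equality means that $\lambda$ lies strictly between $u$ and $v$ only on a null set. Using all rational $\lambda>c$, we get $u,v\le c$ wherever $u\ne v$. At such points $0<w<c$, which is excluded. So $u=v$.

Now let $w\in R(x_\beta)$ with $\beta<\infty$, and write $w=(u+v)/2$ as before. Then $u$ and $v$ vanish off $\{w>0\}$, a set of measure at most $\beta$. Hence $u,v\in\Omega_+(x_\beta)$, and the previous paragraph applies to $x_\beta$.

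Conversely, let $w$ be extreme, $0<t<\beta:=m(w>0)$ and $\lambda=w^*(t)>0$. Suppose that $F_w(\lambda)<F_x(\lambda)$. Then for some $0<\varepsilon<\lambda/2$,
$$F_w+\varepsilon\le F_x\quad\text{on }U=(\lambda-2\varepsilon,\lambda+2\varepsilon).$$
Indeed, both functions are right-continuous by monotone convergence. On the left, either $F_x=\infty$ on $[0,\lambda)$, or both functions are finite and continuous near $\lambda$.

Since $m(w>\lambda)\le t<m(w>\lambda-\varepsilon)$, there is a set $B\subset\{\lambda-\varepsilon<w\le\lambda\}$ with $0<m(B)\le1$. Let $h$ equal $\varepsilon$ on half of $B$, $-\varepsilon$ on the other half, and $0$ elsewhere. On $B$ the values of $w$ and $w\pm h$ lie in $U$, and $\int h=0$. So $F_{w\pm h}=F_w$ outside $U$, while $F_{w\pm h}\le F_w+\varepsilon$ on $U$. Thus $w\pm h\in\Omega_+(x)$, a contradiction.

Hence $F_w(\lambda)=F_x(\lambda)$, and (7) gives
$$\int_0^tw^*=t\lambda+F_x(\lambda)\ge\int_0^tx.$$
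The reverse inequality holds because $w\prec\prec x$. As $t<\beta$ was arbitrary, $w^*=x_\beta$. ∎

**Proof of (B).** The set $\Omega'(x)$ is the face of $\Omega_+(x)$ on which the integral is maximal. By Lemma 4, $\operatorname{ext}\Omega'(x)=R(x)$. Now apply (A). ∎

## 5. Proof of (C)

### Sufficiency

Let $\Phi(x)=0$. If $E\not\subset L_1$, apply (A) and Lemma 4.

If $E\subset L_1$ and $y\in\Omega_+(x)$, choose $\beta\in[0,\infty]$ with $\int x_\beta=\int y$. Then $y\in\Omega'(x_\beta)$ and $\Phi(x_\beta)=0$. By (A) and Lemma 4,
$$y\in\overline{\operatorname{conv}}R(x_\beta)\subset\overline{\operatorname{conv}}\operatorname{ext}\Omega_+(x).$$

### Necessity

Assume that $x\ne0$ and $\Omega_+(x)=\overline{\operatorname{conv}}\operatorname{ext}\Omega_+(x)$. By Lemma 1(b), $\Phi(x_\beta)=\Phi(x_1)$ for all $0<\beta<\infty$.

**Step 1: $\Phi(x_1)=0$.** Let $y=\min(x,1)$ and $0<\varepsilon<\|y\|$. Choose a convex combination $z=\sum\alpha_iw_i$ of extreme points with $\|y-z\|<\varepsilon$. Discard the terms with $w_i=0$, and let $\theta$ be the sum of the remaining coefficients. Then
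$$\theta\|x\|\ge\|z\|\ge\|y\|-\varepsilon.$$

By Lemma 4, the remaining terms satisfy $w_i^*=x_{\beta_i}$ with $\beta_i>0$. Take $0<s<\min\beta_i$ and put $M=x(s)$. The set $B=\bigcup_i\{w_i>M\}$ has finite measure, and
$$(w_i\chi_B)^*\ge(x-M)_+=x_s-M\chi_{(0,s)}.$$
The function on the right has seminorm $\Phi(x_1)$. So Lemma 1 gives
$$\theta\,\Phi(x_1)\le\Phi(z\chi_B)\le\Phi(y\chi_B)+\varepsilon=\varepsilon.$$
Hence $(\|y\|-\varepsilon)\Phi(x_1)\le\varepsilon\|x\|$. Letting $\varepsilon\to0$ proves Step 1.

If $E\subset L_1$, we are done by Lemma 1(b), because $x-x_1$ is bounded.

**Step 2: the tail.** Let $I=(0,\infty)$. If $x_\beta\to x$ in norm as $\beta\to\infty$, then $\Phi(x)=0$ by Step 1.

Otherwise $(x_\beta)$ is not Cauchy, because $E$ is complete and $x$ is the only possible limit. So there are $\delta>0$ and disjoint intervals $\Delta_k=(a_k,b_k)$, $k\ge1$, with $b_k>a_k+1$ and
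$$\|x\chi_{(a_k+1,b_k)}\|\ge\delta.$$
Fix an integer $N>\|x\|/\delta$, and put
$$y_j=\sum_{k\equiv j\ (\mathrm{mod}\ N)}x\chi_{\Delta_k}\in\Omega_+(x),\qquad1\le j\le N.$$
If $m(B)<\infty$, then $m(B\cap\Delta_k)\le1$ for all large $k$. For these $k$ we have $(x\chi_{\Delta_k\setminus B})^*\ge(x\chi_{(a_k+1,b_k)})^*$, since $x$ is decreasing. Therefore
$$\|y_j\chi_{I\setminus B}\|\ge\delta\qquad\text{whenever }m(B)<\infty.\tag{8}$$

Choose convex combinations $z_j$ of extreme points with $\|y_j-z_j\|<\varepsilon$. Let $\theta_j$ be the total weight in $z_j$ of the terms whose rearrangement is $x$. By Lemma 4, the other terms vanish outside a set of finite measure. So (8) gives
$$\delta\le\varepsilon+\theta_j\|x\|.$$
On the other hand, $\sum y_j\le x$, and Lemma 1 gives
$$\Big(\sum_j\theta_j\Big)\Phi(x)\le\Phi\Big(\sum_jz_j\Big)\le\Phi(x)+N\varepsilon.$$
Combining these and letting $\varepsilon\to0$, we obtain $N\delta\,\Phi(x)\le\|x\|\,\Phi(x)$. Since $N\delta>\|x\|$, it follows that $\Phi(x)=0$. This completes the proof of the theorem. ∎

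## 6. A complement: partial averages

The remaining theorem of [SZ, §4], Theorem 19, is an intermediate step there. We did not need it, but it also has a short proof. A *partial average* of $x$ is obtained by replacing $x$ by its means on finitely or countably many disjoint sets of finite measure, and leaving it unchanged elsewhere.

**Corollary.** *Let $0\le x\in E$. Then $\Phi(x)=0$ if and only if every partial average of $x$ lies in $\overline{\operatorname{conv}}R(x)$.*

*Proof.* Partial averages belong to $K(x)$, so (A) gives "only if". For the converse, Lemma 1 shows that $\Phi\ge\Phi(x)$ on $\overline{\operatorname{conv}}R(x)$, and hence on all convex combinations of partial averages.

Averaging over $\{x>x^*(1)\}$ gives a bounded partial average $y$. If $c>0$, then $1\in E$ and $p_n(1)=\|1\|/n$, so $\Phi(y)=0$. If $x\in L_1$, then $\|y^*\chi_{(T,\infty)}\|\to0$ as $T\to\infty$ by (3), so $\Phi(y)=0$ by Lemma 1(b). In both cases $\Phi(x)=0$.

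In the remaining case, $X(t)=\int_0^tx^*$ satisfies $X(t)\to\infty$ and $X(t)/t\to0$. Put $t_0=0$. Choose $\lambda_k\downarrow0$ so that the sets $G_k=\{x>\lambda_k\}$, $k\ge1$, have measures $t_k>0$ with
$$X(t_{k+1})\ge5X(t_k),\qquad\frac{X(t_{k+1})}{t_{k+1}}\le\frac{X(t_k)}{5t_k}.$$
For $1\le j\le5$, let $y_j$ be the partial average over $G_j,\ G_{j+5}\setminus G_j,\ G_{j+10}\setminus G_{j+5},\dots$ Then $Y_j(t)=\int_0^ty_j^*$ interpolates $X$ linearly at the nodes $0,t_j,t_{j+5},\dots$, so $Y_j\le X$.

Suppose $t_k<t\le t_{k+1}$ and $j\not\equiv k,k+1\pmod5$. Let $t_p<t<t_q$ be the neighbouring nodes of $Y_j$. Then $t_p=0$ or $p<k$, and $q>k+1$. By concavity,
$$Y_j(t)\le X(t_p)+t\,\frac{X(t_q)}{t_q}\le\frac25X(t).$$
Thus $\sum_jY_j\le4X$, and so $\frac15\sum_jy_j\prec\prec\frac45x$. This gives $\Phi(x)\le\frac45\Phi(x)$, and hence $\Phi(x)=0$. ∎
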